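# Exact dilute limit of the two-band description of resonant Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-band model of a Feshbach resonance treats the closed-channel molecule as a fermion pair with binding energy $\varepsilon_0$. Its reduction to the atom-molecule model at large $\varepsilon_0$ has so far rested on mean-field theory and on an expansion of the action. We prove the reduction for the full many-body problem with zero-range interactions, at any resonance width and any polarization. The exact zero-temperature pressures of the two models differ by at most a negative power of $\varepsilon_0$, uniformly in the volume. For any fixed number of atoms in a box, we also obtain the exact leading shift of every isolated level. It is of order $\varepsilon_0^{-1/2}$ and is the product of the local molecular pair correlation in the atom-molecule eigenstate and a single four-body constant. The known value of this constant makes the molecular repulsion about 30% of the mean-field prediction.

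## I. Introduction

Feshbach resonances allow an atomic Fermi gas to be tuned from a BCS superfluid to a condensate of molecules [1]. A resonance arises when a bound state of a closed scattering channel crosses the threshold of the open channel. In the atom-molecule model [2,3], this bound state is an elementary boson $b$. The real bound state consists of two fermions of mass $M$ and has a finite binding energy $\varepsilon_0$.

He, Hu, and Liu [4] retained this structure by treating the fermionic Hamiltonian of Ref. [5] as a two-band superfluid. They recovered the atom-molecule model for $\varepsilon_0\to\infty$ at fixed atom-molecule coupling $g$, using a low-energy expansion of the action and the mean-field equations. They also found a residual molecular repulsion, with scattering length $2/\sqrt{M\varepsilon_0}$, which matters for extremely narrow resonances. Gaussian fluctuations were later included for orbital resonances [6].

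More is known for a single channel. There the factor 2 is a Born approximation. The four-body solution gives $0.60$ [7], and this value enters the equation of state of dilute dimers [8]. The Bose limit has been derived rigorously within BCS theory [9]. Recently, Goto proved stability and the existence of the thermodynamic limit for the zero-range gas [10]. These results do not cover molecules that exchange particles with a second, strongly correlated channel, and we know of no controlled comparison of the exact two-band and atom-molecule energies.

In this paper we give such a comparison, without expanding in $g$ or in the background interaction. We show that the exact grand potentials in a volume $V$ satisfy

$$|\Omega_{\rm 2B}-\Omega_{\rm AM}|/V\le C\,\varepsilon_0^{-1/36},\tag{1}$$

with $C$ independent of $V$. At fixed particle number and volume we find the sharp result

$$E_{\rm 2B}-E_{\rm AM}=\frac{\pi a_{\rm dd}}{M}\int dx\,\langle b^\dagger(x)^2b(x)^2\rangle_{\rm AM}+o(\varepsilon_0^{-1/2}),\tag{2}$$

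where $a_{\rm dd}$ is the exact dimer-dimer scattering length of the closed channel. Equation (2) also holds for excited levels.

Section II reviews the two models. Section III derives the operator estimates on which both results rest. We prove Eq. (1) in Sec. IV and Eq. (2) in Sec. V. Section VI discusses the narrow resonance of $^6$Li, and Sec. VII summarizes.

## II. Review: Two-Band and Atom-Molecule Models

### A. Renormalization

We set $\hbar=M=1$ and $\kappa=\sqrt{\varepsilon_0}$. The gas occupies a periodic cube of side $L\ge1$ and volume $V=L^3$. We regularize on a lattice of spacing $d$, with $\int dx=d^3\sum_x$ and $\varepsilon_k=d^{-2}\sum_i(1-\cos k_id)$. Derivatives are lattice differences. The zero-range limit $d\to0$ is always taken first.

Let ${\rm n}=1,2$ label the open and closed channels, with kinetic energies $T_{\rm n}$, numbers $N_{\rm n}$, and pair operators $P_{\rm n}=\psi_{{\rm n}\downarrow}\psi_{{\rm n}\uparrow}$. At detuning $\delta$, the two-band model is [4]

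$$H_{\rm 2B}=T_1+T_2+\tfrac12(\kappa^2+\delta)N_2+\sum_{\rm m,n}\int U^0_{\rm mn}P_{\rm m}^\dagger P_{\rm n}.\tag{3}$$

The bare couplings are $(U^0)^{-1}=U^{-1}-\eta$, where $\eta=\int_{\rm BZ}d^3k/[(2\pi)^32\varepsilon_k]$ and

$$U_{11}=u=4\pi a_{\rm bg},\qquad U_{22}=4\pi/\kappa,\qquad U_{12}=U_{21}=g\sqrt{2\pi/\kappa^3}.\tag{4}$$

We assume $u\neq0$, of either sign. The atom-molecule model is

$$H_{\rm AM}=T_1+T_b+\delta_0N_b+\int\big[u_0P_1^\dagger P_1+g_0(b^\dagger P_1+{\rm H.c.})\big].\tag{5}$$

Here the boson dispersion is $\omega_q=\varepsilon_q/2$, and $u_0=u/(1-\eta u)$, $g_0=gu_0/u$, $\delta_0=\delta+g^2\eta u_0/u$.

### B. A common form

Set $\kappa_1=1$, $\kappa_2=\kappa$, and $\xi_k=\varepsilon_k+\kappa_{\rm n}^2/2$ in channel n. Define

$$\chi_{\rm n}=\frac1V\sum_k\frac1{2\xi_k},\qquad \Phi_{\rm n}=\frac{P_{\rm n}}{\chi_{\rm n}},\qquad h_{\rm n}=T_{\rm n}+\frac{\kappa_{\rm n}^2}2N_{\rm n}-\chi_{\rm n}\int\Phi_{\rm n}^\dagger\Phi_{\rm n}.\tag{6}$$

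Thus $h_2$ is the energy of the isolated closed channel, measured from the dimer threshold. We write $X=\Phi_1$ and $A=\sqrt\alpha\,\Phi_2$, where $\alpha=V^{-1}\sum_k(2\xi_k)^{-2}$ is evaluated in the closed channel.

As $d\to0$, $\chi_{\rm n}$ grows as $1/d$ and $\eta-\chi_1$ stays bounded. Also $\eta-\chi_2\to\kappa/4\pi$ and $\alpha\to1/(8\pi\kappa)$, up to terms exponentially small in $\kappa L$.

With $\chi={\rm diag}(\chi_1,\chi_2)$ we have $\chi U^0\chi+\chi=-U^{-1}+\eta-\chi+O(d)$. Equation (4) gives

$$\Phi^\dagger U^{-1}\Phi-\frac{\kappa}{4\pi}|\Phi_2|^2=\frac{|\Phi_1-g\Phi_2/\sqrt{8\pi\kappa}|^2}{u-g^2/2\kappa^2}.$$

After the change $b\to-b$, the two models therefore read

$$\begin{aligned}H_{\rm 2B}&=H_o+h_2+\tfrac\delta2N_2-\tfrac{g^2}u\!\int\! A^\dagger A+\lambda\!\int(X^\dagger A+{\rm H.c.})+\mathcal E,\\ H_{\rm AM}&=H_o+T_b+\big(\delta-\tfrac{g^2}u\big)N_b+\lambda\!\int(X^\dagger b+{\rm H.c.}).\end{aligned}\tag{7}$$

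Here $\lambda=g/u$, $H_o=h_1-N_1/2+(\eta-\chi_1-1/u)\int X^\dagger X$, and $\pm\mathcal E\lesssim\kappa^{-2}\int(X^\dagger X+A^\dagger A)$.

Throughout, $a\lesssim b$ means $a\le Cb$ for large $\kappa$ and sufficiently small $d$. The constant may depend on $u$, $g$, $\delta$, and the chemical potentials. Until Sec. V it does not depend on $L$ or on the particle number. Terms that vanish as $d\to0$ at fixed $\kappa$ and $L$ are dropped. We write $\langle O\rangle_\zeta=\langle\zeta|O|\zeta\rangle$, and $\|Z\|_2^2=\int dx\,\|Z(x)\|^2$ for a family of vectors $Z(x)$.

## III. Fermion Pairs as Approximate Bosons

### A. The energy as a sum of squares

We first treat either channel and omit its index. Let $f_{t,x}=e^{-t\xi}\delta_x$ and $f_t(a)=f_{t,0}(a)$. This heat kernel is nonnegative and satisfies

$$\int f_t=e^{-t\kappa_{\rm n}^2/2},\qquad \int a^2f_t\lesssim te^{-t\kappa_{\rm n}^2/2},\qquad \|f_t\|^2\lesssim(1+t^{-3/2})e^{-t\kappa_{\rm n}^2}.\tag{8}$$

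The operator $\psi(f)=\int f\psi$ has norm $\|f\|$. With $f=f_{t,x}$, define

$$\begin{aligned}R_\uparrow&=\psi_\uparrow(2\xi f)-\psi_\downarrow^\dagger(f)\Phi(x),&S_\sigma&=\psi_\sigma(f)\Phi(x),\\ R_\downarrow&=\psi_\downarrow(2\xi f)+\psi_\uparrow^\dagger(f)\Phi(x),&p_t(x)&=\psi_\downarrow(f)\psi_\uparrow(f).\end{aligned}\tag{9}$$

The six-fermion terms in $R^\dagger R$ and $S^\dagger S$ combine into an anticommutator, so that

$$\sum_\sigma(R_\sigma^\dagger R_\sigma+S_\sigma^\dagger S_\sigma)=\sum_\sigma\psi_\sigma^\dagger(2\xi f)\psi_\sigma(2\xi f)+2(\partial_tp_t^\dagger\,\Phi+{\rm H.c.})+2\|f\|^2\Phi^\dagger\Phi .$$

On integration over $x$ and $t>0$, the three terms give $2T+\kappa_{\rm n}^2N$, $-4\chi\int\Phi^\dagger\Phi$, and $2\chi\int\Phi^\dagger\Phi$. Hence

$$h=\frac12\sum_\sigma\int dx\int_0^\infty dt\,(R_\sigma^\dagger R_\sigma+S_\sigma^\dagger S_\sigma).\tag{10}$$

The consequence $h\ge0$ is known from reflection positivity [10], and the anticommutator device is familiar from reduced-density-matrix theory [11]. What we need is the control that Eq. (10) gives over each $R_\sigma$ and $S_\sigma$.

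The definitions (9) imply

$$\psi_\uparrow(x)-\psi_\uparrow(f_{\tau,x})=\frac12\int_0^\tau dt\,\big[R_\uparrow+\psi_\downarrow^\dagger(f_{t,x})\Phi(x)\big],\tag{11}$$

with a similar identity for the other spin. They also imply

$$-\partial_tp_t=\|f_t\|^2\Phi+Q_t,\qquad Q_t=\tfrac12\Big[\psi_\downarrow(f)R_\uparrow-\psi_\uparrow(f)R_\downarrow-\sum_\sigma\psi_\sigma^\dagger(f)S_\sigma\Big].\tag{12}$$

For any real weight $c(t)$, Eq. (10) and the Cauchy-Schwarz inequality give $\|\int c\,Q_t\zeta\,dt\|_2^2\le2\langle h\rangle_\zeta\int c^2\|f_t\|^2dt$.

### B. Open channel

For $0<\tau\le1$, let $X_\tau=(p_\tau-p_{2\tau})/m_\tau$, where $m_\tau=\int_\tau^{2\tau}\|f_t\|^2dt$ is of order $\tau^{-1/2}$. Equations (8) and (12) yield

$$\|(X-X_\tau)\zeta\|_2^2\lesssim\tau^{1/2}\langle h_1\rangle_\zeta,\qquad \|X_\tau(x)\|\lesssim\tau^{-1},\qquad\|\nabla^jX_\tau\zeta\|_2^2\lesssim\tau^{-j-1/2}\langle N_1\rangle_\zeta.\tag{13}$$

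Equation (11) bounds the occupation numbers by $\sum_k(1-e^{-\tau\xi_k})^2n_k\lesssim\tau h_1+\tau^{1/2}\int X^\dagger X$. Together with $\|\psi(f_\tau)\|^2\lesssim\tau^{-3/2}$, these estimates give

$$\int X^\dagger X\lesssim\tau^{1/2}h_1+\tau^{-2}V,\qquad N_1\lesssim\tau h_1+\tau^{-3/2}V.\tag{14}$$

### C. Closed channel

From now on $\psi$, $\Phi$, $f_t$, and $p_t$ refer to the closed channel. The dimer orbital $W_x=(2\xi)^{-1}\delta_x=\frac12\int f_{t,x}dt$ has $\|W_x\|^2=\alpha$. We have

$$\psi_\uparrow(x)-\psi_\downarrow^\dagger(W_x)\Phi(x)=\tfrac12\!\int_0^\infty\!R_\uparrow dt,\qquad\psi_\sigma(W_x)\Phi(x)=\tfrac12\!\int_0^\infty\!S_\sigma dt .$$

Split both integrals at $t=2\kappa^{-2}\ln\kappa$. Below this point use Eq. (10), and above it use $\|e^{-t\xi}\|\le1/\kappa$. Both squared norms are then $\lesssim\epsilon^2\langle h_2\rangle+\kappa^{-2}\langle N_2+\int A^\dagger A\rangle$, where $\epsilon=\sqrt{\ln\kappa}/\kappa$. Since $\|\psi^\dagger(W)\Phi\zeta\|_2^2=\|A\zeta\|_2^2-\|\psi(W)\Phi\zeta\|_2^2$, we obtain

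$$\|\psi_\sigma(W_x)\Phi(x)\zeta\|_2^2\lesssim\epsilon^2\langle h_2+N_2\rangle_\zeta,\qquad\pm\Big(N_{2\sigma}-\int A^\dagger A\Big)\lesssim\epsilon\,(h_2+N_2).\tag{15}$$

Next we define the composite molecule field $B(x)=\alpha^{-1/2}\int_0^\infty p_t(x)\,dt$. Integrating Eq. (12) against $t$ gives $B=A+\alpha^{-1/2}\int tQ_t\,dt$. Because $\int t^2\|f_t\|^2dt\le2\alpha/\kappa^2$,

$$\|(A-B)\zeta\|_2\lesssim\kappa^{-1}\langle h_2\rangle_\zeta^{1/2}.\tag{16}$$

Write $B^\dagger(\beta)=\int B^\dagger\beta$, and likewise for other fields. Here $\beta$ is a function, or an operator that commutes with the closed-channel fermions. We have $[T_2+\kappa^2N_2/2,B^\dagger(\beta)]=\alpha^{-1/2}P_2^\dagger(\beta)$. For orbitals $v$ and $v'$,

$$[P_2(x),\psi_\uparrow^\dagger(v)\psi_\downarrow^\dagger(v')]=v(x)v'(x)-v'(x)\psi_\uparrow^\dagger(v)\psi_\uparrow(x)-v(x)\psi_\downarrow^\dagger(v')\psi_\downarrow(x).$$

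These two relations give the exact commutators

$$\begin{aligned}[h_2,B^\dagger(\beta)]&=A^\dagger(\tilde\omega\beta)+\int\Phi^\dagger D_\beta,\\ [A(x),B^\dagger(\beta)]&=\beta(x)-\chi_2^{-1}\big[\alpha\,\tilde\omega\beta(x)+\sqrt\alpha\,D_\beta(x)\big].\end{aligned}\tag{17}$$

The operator $D_\beta$ describes Pauli exchange, as in the theory of composite bosons [12]:

$$D_\beta(x)=\alpha^{-1/2}\sum_\sigma\int dt\,da\,f_t(a)\,\psi_\sigma^\dagger(f_{t,x+a})\,\psi_\sigma(x)\,\beta(x+a).\tag{18}$$

The Fourier multiplier is $\tilde\omega_q=\alpha^{-1}\int dt\,da\,f_t(a)^2(1-\cos q\cdot a)$. By Eq. (8), $0\le\tilde\omega\lesssim\omega$. As $d\to0$ it tends to $2\kappa(\sqrt{\kappa^2+q^2/4}-\kappa)$, up to exponentially small finite-size terms. Therefore

$$|\tilde\omega_q-\omega_q|\lesssim\omega_q\min(1,q^2/\kappa^2).\tag{19}$$

To bound the exchange term, define

$$\Gamma^2=\sup_a\sum_\sigma\big(\|\beta(x+a)\psi_\sigma(x)\zeta\|_2^2+\|\nabla\beta(x+a)\psi_\sigma(x)\zeta\|_2^2\big).$$

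If $\beta(x+a)$ is replaced by $\beta(x)$ in Eq. (18), the orbital becomes $W_x$ and Eq. (15) applies. The error of this replacement in $\int\langle\Phi\phi|D_\beta\zeta\rangle$ is at most a constant times

$$\alpha^{-1}\|A\phi\|_2\,\Gamma\int dt\,da\,\|f_t\|\,|a|f_t(a)\lesssim\kappa^{-1/2}\|A\phi\|_2\,\Gamma .$$

It follows that

$$\Big|\int\langle\Phi\phi|D_\beta\zeta\rangle\Big|\lesssim\Big(\frac{\ln\kappa}\kappa\Big)^{1/2}\langle h_2+N_2\rangle_\phi^{1/2}\,\Gamma.\tag{20}$$

Also $\|D_\beta\zeta\|_2\lesssim\Gamma$. The term proportional to $1/\chi_2$ in Eq. (17) is thus $O(d)$ in our applications. In the zero-range limit, $A$ and $B^\dagger$ are canonically conjugate.

## IV. Dilute Limit: $\varepsilon_0\to\infty$

Let $\Omega_{\rm 2B}$ and $\Omega_{\rm AM}$ be the lowest eigenvalues of $H-\mu_\uparrow N_\uparrow-\mu_\downarrow N_\downarrow$. Here $N_\sigma$ counts atoms in both channels, and a molecule contains one of each spin. Put $\nu=\delta-g^2/u-\mu_\uparrow-\mu_\downarrow$. For $\nu<0$ the atom-molecule grand potential is unbounded below, as one sees by adding zero-momentum bosons to the vacuum.

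**Result 1.** *For $\nu>0$ and all sufficiently large $\kappa$,*

$$\limsup_{d\to0}\frac{|\Omega_{\rm 2B}-\Omega_{\rm AM}|}V\le C\kappa^{-1/18}\qquad\text{for every }L\ge1.\tag{21}$$

*The constant is independent of $L$ and locally uniform in $u,g,\delta,\mu_\uparrow,\mu_\downarrow$.*

The proof rotates the coupling continuously from composite to elementary molecules, in the spirit of Gaussian interpolation in probability [13].

### A. Interpolation

Choose $\tau=\kappa^{-2/9}$ and $K=\tau^{-3/5}$. Let $Y$ be $X_\tau$ after a smooth momentum filter that equals one for $|q|\le K$ and vanishes for $|q|\ge2K$. Equation (13) with $j=5$ gives

$$\|Y(x)\|\lesssim\tau^{-1},\qquad\|(X-Y)\zeta\|_2^2\lesssim\tau^{1/2}\langle h_1+N_1\rangle_\zeta .$$

On a space containing both kinds of molecule, consider

$$\mathcal H_\theta=\mathcal H_o+\mathcal H_c+T_b+\nu N_b+\lambda\int\big[Y^\dagger(A\cos\theta+b\sin\theta)+{\rm H.c.}\big].\tag{22}$$

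Here $\mathcal H_o=H_o-\sum_\sigma\mu_\sigma N_{1\sigma}$ and $\mathcal H_c=h_2+\sum_\sigma(\delta/2-\mu_\sigma)N_{2\sigma}-(g^2/u)\int A^\dagger A$. Equation (15) implies $\mathcal H_c\gtrsim h_2+N_2$.

We bound the coupling in Eq. (22) by a small multiple of $\int A^\dagger A+N_b$ plus a multiple of $\int Y^\dagger Y$. We then use Eq. (14) with a small fixed value of its parameter. This gives

$$h_1+h_2+T_b+N_1+N_2+N_b\lesssim\mathcal H_\theta+CV.\tag{23}$$

The same bound holds for both original models. The vacuum has zero energy, so the left side has expectation $\lesssim V$ in each ground state.

Let $\Omega_\theta$ be the lowest eigenvalue of $\mathcal H_\theta$. At $\theta=0$ the bosons decouple and their ground state is the vacuum. At $\theta=\pi/2$ the same holds for the closed channel. Restoring $X$ and $\mathcal E$ by the variational principle, we find

$$|\Omega_0-\Omega_{\rm 2B}|+|\Omega_{\pi/2}-\Omega_{\rm AM}|\lesssim\tau^{1/4}V=\kappa^{-1/18}V.$$

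### B. A sum rule

The function $\Omega_\theta$ is Lipschitz continuous. For almost every $\theta$, a normalized ground state $\Psi$ gives

$$\partial_\theta\Omega_\theta=2\lambda\,{\rm Re}\int\langle Y^\dagger(b\cos\theta-A\sin\theta)\rangle_\Psi .$$

Any eigenstate also obeys $\langle[\mathcal H_\theta,B^\dagger(b)]\rangle_\Psi=0$. In this commutator the coupling contributes $\lambda\int(Y^\dagger b\cos\theta-B^\dagger Y\sin\theta)$. The remaining terms follow from Eq. (17). Combining the two identities gives

$$\frac12\partial_\theta\Omega_\theta=-{\rm Re}\Big\langle\int\Phi^\dagger D_b+(A-B)^\dagger\Big[\Big(\omega-\frac{g^2}u\Big)b+\lambda Y\sin\theta\Big]+A^\dagger[(\tilde\omega-\omega)b]\Big\rangle_\Psi.\tag{24}$$

Boson modes with $|q|\ge2K$ are uncoupled and hence empty. By Eqs. (16), (19), and (23), the last two terms are $\lesssim(K^2/\kappa+K^4/\kappa^2)V$. It remains to bound $\Gamma$ in Eq. (20) for $\beta=b$ and $\zeta=\Psi$.

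### C. Local density bound

Let $w$ be the periodic sum of $(1+x^2/r_0^2)^{-2}$, with $r_0$ large and fixed. Then $|\nabla w|\lesssim w$ and $|\Delta w|\le Cw/r_0^2$ with an absolute constant $C$. Define

$$\mathsf n_y=\sum_\sigma\int w(x-y)\,\psi_\sigma^\dagger\psi_\sigma,\qquad\mathsf e_y=\int w(x-y)\,(b^\dagger b+\nabla b^\dagger\cdot\nabla b).$$

Take any state, and absorb each elementary boson at $x$ with probability $1-s(x)^2$, where $s(x)=1-w(x-y)/(2\sup w)$. This operation replaces $b$ by $sb$ in normal-ordered operators. It lowers the energy by the expectation of

$$\nu\!\int(1-s^2)b^\dagger b+\frac14\int\big[(1-ss')\nabla b^\dagger\!\cdot\!\nabla b+s\Delta s\;b^\dagger b\big]+\lambda\sin\theta\!\int(1-s)(Y^\dagger b+{\rm H.c.}),$$

where $s$ and $s'$ are the values at the two ends of a bond. For large $r_0$, the first term dominates the term containing $\Delta s$. It also absorbs the coupling, at a cost $C\tau^{-2}$. The new state cannot have energy below $\Omega_\theta$, so we obtain the operator inequality

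$$\mathsf e_y\lesssim\mathcal H_\theta-\Omega_\theta+\tau^{-2}.\tag{25}$$

Apply it to the vector $\mathsf f\Psi$, where $\mathsf f=(1+\mathsf n_{y'})^{1/2}$. The excitation energy of this vector is $\frac12\langle[\mathsf f,[\mathcal H_\theta,\mathsf f]]\rangle_\Psi$. Only closed-channel hopping and the coupling to $A$ contribute. A hop from $x$ changes $\mathsf f$ by $O(d\,w(x-y'))$, and removing a pair changes it by $O(w(x-y'))$. Hence

$$\langle(1+\mathsf n_{y'})\,\mathsf e_y\rangle_\Psi\lesssim\tau^{-2}\langle1+\mathsf n_{y'}\rangle_\Psi+\tau^{-1}\int dx\,w(x-y')\|A(x)\Psi\| .$$

Set $y=y'+a$ and integrate over $y'$. By Eq. (23), the result is $\lesssim\tau^{-2}V$ for every $a$.

The occupied boson modes have $|q|<2K$. On such states, $b(x)$ equals its convolution with a kernel of bounded integral whose modulus is $\lesssim K^3w$. Thus $b^\dagger b(x)+\nabla b^\dagger\cdot\nabla b(x)\lesssim K^3\mathsf e_y$ on these states whenever $|x-y|\le1$. Averaging over such $y$ gives

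$$\Gamma^2\lesssim K^3\tau^{-2}V=\tau^{-19/5}V.\tag{26}$$

Equations (20), (24), and (26) now yield $|\partial_\theta\Omega_\theta|\lesssim\kappa^{-7/90}\sqrt{\ln\kappa}\,V\lesssim\kappa^{-1/18}V$. Integration over $\theta$ proves Result 1.

The grand potentials are concave in $\mu_\uparrow$, $\mu_\downarrow$, and $\delta$. Therefore the density, magnetization, and closed-channel population also converge, wherever the limiting atom-molecule potential is differentiable. No assumption about the phase of the gas has been made.

## V. Finite-Binding-Energy Correction

We now fix $L$, $N_\uparrow$, and $N_\downarrow$. Constants may depend on these and on the level considered. The symbol $o(\cdot)$ refers to $\kappa\to\infty$ after $\limsup_{d\to0}$. The cutoff $K$ is now an independent parameter, sent to infinity last.

Let $e_4$ be the lowest eigenvalue of $h_2$ for two fermions of each spin in the same box, and define $a_{\rm dd}=Ve_4/2\pi$.

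**Result 2.** *Let $E$ be a level of $H_{\rm AM}$ that stays bounded, nondegenerate, and at least $2\gamma>0$ away from all other levels as $d\to0$. Let $F$ be its normalized eigenvector. For large $\kappa$, $H_{\rm 2B}$ has exactly one level $E'$ within $\gamma$ of $E$, and*

$$E'-E=\pi a_{\rm dd}\,G+o(1/\kappa),\qquad G=\|b(x)^2F\|_2^2 .\tag{27}$$

*Moreover, $0\le a_{\rm dd}\le2/\kappa+o(1/\kappa)$, and every bounded level of $H_{\rm 2B}$ approaches the spectrum of $H_{\rm AM}$.*

The standard finite-volume formula $e_4=2\pi a_{\rm dd}[1+O(1/\kappa L)]/V$ [14] identifies $a_{\rm dd}$ with the dimer-dimer scattering length. Its value is $0.60/\kappa$ [7]. Neither fact is used in the proof.

We use the norm $\|\phi\|_+^2=\langle h_1+h_2+1\rangle_\phi$ and its dual $\|\cdot\|_-$. By Eqs. (14) and (15), $H_{\rm 2B}+C$ is comparable to $h_1+h_2+1$, and $H_{\rm AM}+C$ is comparable to $h_1+T_b+1$. Equation (15) also shows that states with $N_{2\uparrow}\ne N_{2\downarrow}$ have diverging energy, so we disregard them.

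### A. Low-energy states of the closed channel

We first prove that

$$\sum_q\min(q^2,\kappa^2)\,A_q^\dagger A_q\lesssim h_2 .\tag{28}$$

For an orbital $v_x=\int c(t)f_{t,x}dt$, put $R[v_x]=\int c(t)R_\uparrow(x,t)\,dt$. Shifting $c$ by $s=\kappa^{-2}$ replaces $v$ by $e^{-s\xi}v$. The terms linear in $\psi_\uparrow$ cancel in

$$I(x)=R[e^{-s\xi}v_x]-\int dy\,f_s(x-y)R[v_y]=\int dy\,f_s(x-y)\,\psi_\downarrow^\dagger(v_y)[\Phi(y)-\Phi(x)].$$

Equation (10) gives $\|I\phi\|_2^2\lesssim\langle h_2\rangle_\phi\int c^2dt$. On the other hand, anticommutation and the Cauchy-Schwarz inequality give

$$\|I\phi\|_2^2\ge\sum_qm(q)\|\Phi_q\phi\|^2-\int dx\,dy\,dy'f_s(x-y)f_s(x-y')\big\|\psi_\downarrow(v_{y'})[\Phi(y)-\Phi(x)]\phi\big\|^2,$$

where $m(q)=V^{-1}\sum_p|\hat v_p|^2(e^{-s\xi_{p-q}}-e^{-s\xi_p})^2$.

The Laplace transforms of compactly supported weights $c$ are dense among radial functions of momentum. For any fixed $r$, we can therefore choose $r$ nearly orthonormal orbitals, each with at least half its weight in $\kappa\le|p|\le2\kappa$. By scaling, $\int c^2dt\le C_r/\kappa$.

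For each orbital, $m(q)\gtrsim\min(1,q^2/\kappa^2)$ with a constant independent of $r$. Indeed, the angular average in $m(q)$ is positive for $q\ne0$, quadratic at small $q$, and bounded below at large $q$.

Now sum over the $r$ orbitals. Together they hold at most $N_\downarrow$ fermions, so the negative term is $\lesssim N_\downarrow\sum_q\min(1,q^2/\kappa^2)\|\Phi_q\phi\|^2$. The positive term is proportional to $r$. Taking $r\gg N_\downarrow$ proves Eq. (28).

Next we introduce a boson-to-fermion map of the Dyson-Usui type [12],

$$J\,b^\dagger(\beta_1)\cdots b^\dagger(\beta_n)|0\rangle=B^\dagger(\beta_1)\cdots B^\dagger(\beta_n)|0\rangle,$$

which acts as the identity on the open channel. The pair wave function of $B_q^\dagger$ is $(\alpha V)^{-1/2}(\xi_k+\xi_{q-k})^{-1}$ and has norm at most one. Thus $\|J\|\lesssim1$, and in operator norm

$$[B_q,B_{q'}^\dagger]=\delta_{qq'}[1+O(q^2/\kappa^2)]+O\big(\kappa^{-1}(\kappa^2+q^2)^{-1}\big).\tag{29}$$

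Equation (17) gives $A(x)J=Jb(x)$.

Let $J_K$ be the restriction of $J$ to boson momenta $|q|\le K$, and let $\mathcal N=\sum_{|q|\le K}B_q^\dagger B_q$. In the sector with $n$ pairs, Eq. (29) implies

$$J_K^\dagger J_K=1+o(1),\qquad J_KJ_K^\dagger=\frac{\mathcal N(\mathcal N-1)\cdots(\mathcal N-n+1)}{n!}+o(1).$$

It also implies $\mathcal N(\mathcal N-1)\cdots(\mathcal N-n)=o(1)$, since $n+1$ annihilation operators $B_q$ give zero. The spectrum of $\mathcal N$ therefore approaches $\{0,\dots,n\}$. Using Eqs. (15), (16), and (28), we conclude that

$$1-J_KJ_K^\dagger\le n-\mathcal N+o(1)\lesssim[K^{-2}+o(1)]\,(h_2+1).\tag{30}$$

Thus the image of $J$ exhausts the low-energy states.

### B. Mapping an atom-molecule eigenstate

Take the inner product of $H_{\rm AM}F=EF$ with $T_bF$. Since $T_b$ commutes with $H_o$ and $X$, we get $\|T_bF\|^2\lesssim\|T_bF\|(1+\|XF\|_2)$. Hence $\|T_bF\|\lesssim1$.

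Let $F_K$ be the part of $F$ in which all boson momenta are at most $K$, and put $[F]=\sup_a\|b(x+a)b(x)F\|_2$. The Cauchy-Schwarz inequality in the relative momentum of two bosons, with weight $(1+T_b)^{-2}$, gives

$$[F]\lesssim1,\qquad[F-F_K]\lesssim K^{-1/2},\qquad\big\|[b(x+a)b(x+a')-b(x)^2]F\big\|_2^2\lesssim|a|+|a'|.\tag{31}$$

For vectors $Z(x,a,a')$, define

$$\mathcal X[Z]=\frac1\alpha\int dx\,dt\,dt'da\,da'\,f_t(a)f_{t'}(a')\,\Phi^\dagger(x)\psi_\uparrow^\dagger(f_{t,x+a})\psi_\downarrow^\dagger(f_{t',x+a'})\,Z(x,a,a').\tag{32}$$

If $Z$ depends only on $x$, this equals $\int\mathcal V^\dagger Z$, where $\mathcal V(x)=\alpha^{-1}\psi_\downarrow(W_x)\psi_\uparrow(W_x)\Phi(x)$.

We commute $h_2$ through the product of $B^\dagger$ operators using Eq. (17), and then move each $D_\beta$ to the vacuum. The result is the exact identity

$$h_2JF=\int A^\dagger J(\tilde\omega b)F+\mathcal X[Jb(x+a)b(x+a')F].\tag{33}$$

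Let $|Z|=\sup_{a,a'}\|Z\|_2/(1+\kappa|a|+\kappa|a'|)$. We need two bounds:

$$|\langle\phi|\mathcal X[Z]\rangle|\lesssim\kappa^{-1/2}\langle h_2\rangle_\phi^{1/2}|Z|,\qquad|\langle JF'|\mathcal X[Z]\rangle|\lesssim\kappa^{-1}[F']\,|Z|.\tag{34}$$

In both, the $t'$ integral is estimated by $\|f_{t'}\|$ and contributes $\kappa^{-1/2}$. For the first bound, Eq. (28) gives

$$\|\psi_\uparrow(f_{t,x+a})\Phi(x)\phi\|_2\lesssim\|S_\uparrow(x,t)\phi\|_2+\kappa^{-1/2}\|f_t\|(1+\kappa|a|)\langle h_2\rangle_\phi^{1/2}.$$

By Eqs. (8) and (10), the $t$ and $a$ integrals then contribute $\kappa^{-1}\langle h_2\rangle_\phi^{1/2}$. For the second bound, use $\Phi J=\alpha^{-1/2}Jb$ and

$$\psi_\uparrow(f_{t,y})J=\alpha^{-1/2}\int dt''dy''f_{t+t''}(y-y'')\,\psi_\downarrow^\dagger(f_{t'',y''})Jb(y'').$$

The same norm is now $\lesssim\kappa^{1/2}e^{-t\kappa^2/2}[F']$, and the integrals contribute $\kappa^{-3/2}[F']$.

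Equations (7) and (33) give the residual

$$\varrho\equiv(H_{\rm 2B}-E)JF=\int\mathcal V^\dagger Jb^2F+\varrho_1+\varrho_2+\varrho_3+\mathcal EJF,\tag{35}$$

where

$$\begin{aligned}\varrho_1&=\int(A-B)^\dagger J\,[(\omega-g^2/u)b+\lambda X]F,\\ \varrho_2&=\int A^\dagger J\,[(\tilde\omega-\omega)b]F,\\ \varrho_3&=\mathcal X\big[J\big(b(x+a)b(x+a')-b(x)^2\big)F\big].\end{aligned}$$

Equations (16), (19), (28), (31), and (34) show that $|\langle\phi|\varrho_i\rangle|\lesssim\kappa^{-1}\langle h_2\rangle_\phi^{1/2}$ for $i=1,2,3$. Also $\|\mathcal EJF\|_-\lesssim\kappa^{-2}$. In particular, $\|\varrho\|_-\lesssim\kappa^{-1/2}$, so $H_{\rm 2B}$ has a level near $E$.

There are no additional levels. Let $\phi$ be a normalized eigenvector of $H_{\rm 2B}$ with bounded eigenvalue $E'$. By Eq. (30), $\phi$ is close to $JJ_K^\dagger\phi$, and $J_K^\dagger\phi$ has atom-molecule energy $O(K^2)$. Hence $\phi$ is approximated, to any prescribed accuracy, by a combination of vectors $JF_j$, where $F_j$ are atom-molecule eigenvectors with bounded energies $E_j$.

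The number of these vectors is bounded uniformly in $d$, by the bound on $n_k$ in Sec. III B. They are asymptotically orthonormal, and

$$(E'-E_j)\langle\phi|JF_j\rangle=\langle\phi|\varrho^{(j)}\rangle\to0,$$

where $\varrho^{(j)}$ is the residual of $JF_j$. Thus $E'$ approaches some $E_j$. If $|E'-E|<\gamma$, then $\phi$ approaches $JF$ up to a phase. The level near $E$ is therefore unique.

We next evaluate $\langle JF|\varrho\rangle$. The contribution of $\varrho_3$ is $O(\kappa^{-3/2})$ by Eq. (34). For $\varrho_1$ and $\varrho_2$, split the left vector into $JF_K$ and $J(F-F_K)$.

- For the first part, Eq. (29) gives $\|(A-B)JF_K\|_2\le C_K\kappa^{-3/2}$, and Eq. (19) bounds the contribution of $\varrho_2$ by $C_K\kappa^{-2}$.
- For the second part, $\|F-F_K\|\lesssim K^{-2}$. Equation (33) and the estimates above then give $\langle h_2\rangle_{J(F-F_K)}\lesssim K^{-2}+\kappa^{-1}$. This part contributes at most $C[K^{-1}+o(1)]/\kappa$.

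In the leading term of Eq. (35), replacing $F$ by $F_K$ costs $O(K^{-1/2}/\kappa)$. In $\mathcal V(x)JF_K$, the field $\Phi$ contracts with one $B^\dagger$. If both fermion operators contract with a single further $B^\dagger$, the coefficient is, to leading order,

$$\frac1{\alpha^2V}\sum_k\frac1{(2\xi_k)^3}\simeq\frac{(8\pi\kappa)^2}{32\pi\kappa^3}=\frac{2\pi}\kappa .$$

Contractions with two different $B^\dagger$ operators are $O(\kappa^{-5/2})$. Letting $K\to\infty$, we obtain

$$\langle JF|\varrho\rangle=\frac{2\pi}\kappa G+o(1/\kappa).\tag{36}$$

This is the Born result of Ref. [4]. Since $\|\varrho\|_-^2$ is also of order $1/\kappa$, second-order perturbation theory contributes at the same order.

### C. The four-body correction

Let $\mathcal V_Q^\dagger=V^{-1/2}\int e^{iQx}\mathcal V^\dagger(x)$, and define

$$\Xi_Q=(h_2+1)^{-1}\mathcal V_Q^\dagger|0\rangle,\qquad\Sigma_Q=\langle0|\mathcal V_Q\Xi_Q\rangle=\langle h_2+1\rangle_{\Xi_Q}.\tag{37}$$

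By Eq. (34), $0\le\Sigma_Q\lesssim1/\kappa$. We show that for fixed $Q$,

$$\|\Xi_Q\|=o(\kappa^{-1/2}),\qquad\Sigma_Q=\Sigma_0+o(1/\kappa).\tag{38}$$

Let $F'$ be a two-boson plane-wave state of energy $E_0$. Equation (33) gives $\|(h_2-E_0)JF'\|_-\lesssim\kappa^{-1/2}$. Together with Eq. (34), this yields

$$(E_0+1)\langle JF'|\Xi_Q\rangle=\langle JF'|\mathcal V_Q^\dagger|0\rangle+O(1/\kappa)=O(1/\kappa).$$

Equation (30) then gives $\|\Xi_Q\|^2\lesssim[K^{-2}+o(1)]/\kappa$ for every $K$. This is the first statement.

For the second, let $\rho_Q=\frac14\sum_\sigma\int e^{iQx}\psi_\sigma^\dagger\psi_\sigma$. Each term of $(\rho_Q\mathcal V_0^\dagger-\mathcal V_Q^\dagger)|0\rangle$ contains one orbital $W_x$ and one orbital $(e^{iQz}-e^{iQx})W_x(z)$ of norm $O(\kappa^{-3/2})$. By Eq. (15), its dual norm is $O(\epsilon\kappa^{-1/2})$. The same holds for $(\rho_Q^\dagger\mathcal V_Q^\dagger-\mathcal V_0^\dagger)|0\rangle$.

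For either Hermitian part $\rho$ of $\rho_Q$, the operator $e^{is\rho}h_2e^{-is\rho}$ is nonnegative. Its second derivative in $s$ is bounded, because only the hopping phases change. Hence $\pm i[\rho,h_2]\lesssim zh_2+1/z$ for all $z>0$. By the first statement in Eq. (38), it follows that $\langle\Xi_Q|[\rho_Q,h_2]\Xi_0\rangle=o(1/\kappa)$. Up to $o(1/\kappa)$, therefore,

$$\Sigma_Q\simeq\langle\Xi_Q|\rho_Q(h_2+1)\Xi_0\rangle\simeq\langle\Xi_Q|(h_2+1)\rho_Q\Xi_0\rangle\simeq\Sigma_0 .$$

### D. The level shift

Let $\hat\Xi_Q^\dagger$ be the four-fermion operator that creates $\Xi_Q$, and let $(b^2)_Q=V^{-1/2}\int e^{-iQx}b(x)^2$. Our trial state is

$$\Psi=JF-\zeta,\qquad\zeta=\sum_Q\hat\Xi_Q^\dagger J(b^2)_QF_K .$$

The vector $\zeta$ is a finite sum of products of $B_{q_1}^\dagger\cdots B_{q_m}^\dagger\Xi_Q$ with open-channel vectors of bounded energy.

When $h_2$ is commuted through to $\Xi_Q$, it produces $\mathcal V_Q^\dagger|0\rangle-\Xi_Q$. By Eqs. (20) and (34), the commutators have dual norm at most $C_K\|\Xi_Q\|$. The other terms of $H_{\rm 2B}$ have dual norm at most $C_K(\|\Xi_Q\|+\|A\Xi_Q\|_2)$. All these errors are $o(\kappa^{-1/2})$ by Eqs. (15) and (38). Thus, in the dual norm,

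$$(H_{\rm 2B}-E)\zeta=\int\mathcal V^\dagger Jb^2F_K+o(\kappa^{-1/2}).$$

It follows that $\|\zeta\|_+\lesssim\kappa^{-1/2}$, with a constant independent of $K$. Also $\|\Psi\|\to1$ and

$$\|(H_{\rm 2B}-E)\Psi\|_-\lesssim\kappa^{-1/2}[K^{-1/2}+o(1)].$$

Only the level $E'$ lies within $\gamma$ of $E$. By the spectral theorem, the component of $\Psi$ orthogonal to that eigenvector has $\|\cdot\|_+$ norm $\lesssim\|(H_{\rm 2B}-E)\Psi\|_-$. Hence

$$E'-E=\langle JF|\varrho\rangle-\langle\varrho|\zeta\rangle+O(K^{-1/2}/\kappa)+o(1/\kappa).$$

To evaluate $\langle\varrho|\zeta\rangle$, commute $\mathcal V(x)$ through the operators $B_q^\dagger$ in $\zeta$. Each commutator has two terms.

- Contracting $\Phi$ leaves $\alpha^{-3/2}\psi_\downarrow(W_x)\psi_\uparrow(W_x)$ times a plane wave. This is $O(\kappa^{3/2}\kappa^{-1/2}\kappa^{-2})$ in the norm $\|\cdot\|_2$.
- Contracting the fermion pair leaves $\alpha^{-3/2}A(x)$ times an operator of norm $O(\kappa^{-5/2})$.

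Thus $\|[\mathcal V,B_q^\dagger]\phi\|_2\lesssim\kappa^{-1}(\|\phi\|+\|A\phi\|_2)$, and these terms contribute $O(\kappa^{-3/2})$. What remains is $\mathcal V(x)\Xi_Q=V^{-1/2}e^{iQx}\Sigma_Q|0\rangle$. Using Eq. (38), we find

$$\langle\varrho|\zeta\rangle=\Sigma_0G+O(K^{-1/2}/\kappa)+o(1/\kappa).$$

Letting $K\to\infty$ gives

$$E'-E=\Big(\frac{2\pi}\kappa-\Sigma_0\Big)G+o(1/\kappa).\tag{39}$$

Finally, the same argument applies to $h_2$ and $T_b$ with no open channel. For two bosons at zero momentum, $G=2/V$. Therefore $\pi a_{\rm dd}=Ve_4/2=2\pi/\kappa-\Sigma_0+o(1/\kappa)$. Since $e_4\ge0$ and $\Sigma_0\ge0$, this completes the proof of Result 2.

## VI. Extremely Narrow Resonance

Equation (2) shows that the leading correction is of order $\varepsilon_0^{-1/2}$ whenever $G\ne0$, whatever the resonance width. It is most visible when most atoms are in the closed channel.

The following is an estimate, since it assumes a molecular condensate and applies Eq. (2) to a large system. For $G\simeq V(n/2)^2$, where $n$ is the atom density, the shift in units of the free Fermi gas energy is

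$$\frac{\Delta E}{E_{\rm FG}}\simeq\frac5{18\pi}k_{\rm F}a_{\rm dd}\simeq0.053\sqrt{\frac{2\varepsilon_{\rm F}}{\varepsilon_0}} .$$

For the $^6$Li resonance at $543.25$ G [15], the choice $x=y=1$ of Ref. [4] corresponds to $\varepsilon_{\rm F}/\varepsilon_0=1.84\times10^{-4}$. We then find $\Delta E/E_{\rm FG}\simeq1.0\times10^{-3}$, compared with $3.4\times10^{-3}$ from the mean-field scattering length. This comparison is made within the zero-range two-band model. A real closed-channel molecule may have additional finite-range corrections.

This resonance has $a_{\rm bg}>0$, so the resonant branch lies above states containing deep open-channel dimers. Result 1 concerns the true ground state. Result 2 applies to isolated levels on any branch.

## VII. Summary and Outlook

We have shown that the atom-molecule model is the exact dilute limit of the two-band model. The zero-temperature pressures converge uniformly in the volume, for any resonance width and polarization. At fixed particle number, the leading effect of compositeness is a contact repulsion whose strength is the four-body scattering length of the closed channel.

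Several questions remain open. The exponent in Eq. (21) comes from our smoothing of the open channel, and we expect the true rate to be $1/\kappa$. The sharp coefficient in Eq. (27) has been proved only at fixed particle number and volume. Extending it to the thermodynamic limit would require stronger control of local density fluctuations. We have also not treated finite temperature, unequal masses, or $a_{\rm bg}=0$.

## References

[1] S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008); C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[2] E. Timmermans, P. Tommasini, M. Hussein, and A. Kerman, Phys. Rep. **315**, 199 (1999); M. Holland, S. J. J. M. F. Kokkelmans, M. L. Chiofalo, and R. Walser, Phys. Rev. Lett. **87**, 120406 (2001); Y. Ohashi and A. Griffin, Phys. Rev. A **67**, 063612 (2003).

[3] V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) **322**, 2 (2007).

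[4] L. He, H. Hu, and X.-J. Liu, Phys. Rev. A **91**, 023622 (2015), arXiv:1411.0592.

[5] G. M. Bruun, A. D. Jackson, and E. E. Kolomeitsev, Phys. Rev. A **71**, 052713 (2005).

[6] L. He, J. Wang, S.-G. Peng, X.-J. Liu, and H. Hu, Phys. Rev. A **94**, 043624 (2016).

[7] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004); A. Deltuva, arXiv:1705.11158.

[8] X. Leyronas and R. Combescot, Phys. Rev. Lett. **99**, 170402 (2007).

[9] C. Hainzl and R. Seiringer, Lett. Math. Phys. **100**, 119 (2012).

[10] Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150.

[11] Z. Zhao, B. J. Braams, M. Fukuda, M. L. Overton, and J. K. Percus, J. Chem. Phys. **120**, 2095 (2004); see also M. R. Christiansen, Commun. Math. Phys. **405**, 18 (2024).

[12] F. J. Dyson, Phys. Rev. **102**, 1217 (1956); T. Usui, Prog. Theor. Phys. **23**, 787 (1960); M. Combescot, O. Betbeder-Matibet, and F. Dubin, Phys. Rep. **463**, 215 (2008).

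[13] D. Slepian, Bell Syst. Tech. J. **41**, 463 (1962).

[14] K. Huang and C. N. Yang, Phys. Rev. **105**, 767 (1957); M. Lüscher, Commun. Math. Phys. **105**, 153 (1986); for lattice dimers, see S. Elhatisari *et al.*, arXiv:1610.09095.

[15] E. L. Hazlett, Y. Zhang, R. W. Stites, and K. M. O'Hara, Phys. Rev. Lett. **108**, 045304 (2012).
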